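\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Elephant random walks with arbitrary memory]{Recurrence and transience of elephant random walks with an arbitrary memory profile}
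\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a necessary and sufficient condition for the recurrence of a planar elephant random walk with an arbitrary memory profile. With probability $a$, the $n$-th step repeats the step made at time about $nU$, where $U$ has any prescribed law on $(0,1)$. Otherwise it is fresh. The criterion involves only mean square displacements, and the phase transition occurs at $a=1/\EE U^{-1/2}$. Unlike the walk with uniform memory, the critical walk can be recurrent. When $U$ takes two values, its type is decided by an arithmetic condition of Brjuno type.

We also consider walks whose remembered steps are arbitrary functions of boundedly many earlier steps. They are transient for $d\geq3$, and recurrent for $d\leq2$ whenever they are diffusive.
\end{abstract}

\maketitle

\section{General introduction}

\subsection{Definitions and main results}

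The elephant random walk of Sch\"utz and Trimper \cite{ST} picks one of its earlier steps uniformly and tends to repeat it. Answering questions of Bertoin \cite{Ber}, Qin \cite{Q1} proved that its version on $\ZZ^d$ \cite{BL} is transient for $d\geq3$. He also showed that the planar walk is recurrent if the memory parameter $p$ is less than $5/8$, and transient otherwise. A second proof of recurrence is due to Curien and Laulin \cite{CuL}, and more general step distributions are treated in \cite{Q2}.

These planar results rely on uniform recall, which makes the drift a multiple of $S_n/n$. Many other ways of remembering have been studied, mostly through limit theorems: memory of the remote past \cite{CSV,GS}, of the recent past \cite{HX}, and weighted memory \cite{Lau,ChL,MM}. For such walks the drift depends on the whole path, and we know of no criterion for recurrence in the plane. We give one that holds for every scale-invariant way of recalling a step. We start with a wider class of walks.

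\begin{definition}\label{def}
Fix $d\geq1$, $a\in[0,1)$ and an integer $K\geq1$. Let $(g_n)_{n\geq1}$ be i.i.d.\ and uniform on $\mathsf E=\{\pm e_1,\dots,\pm e_d\}$. Let $(\xi_n)_{n\geq2}$ be i.i.d.\ Bernoulli variables of mean $a$, and put $\xi_1=0$. A \emph{memory} is a sequence $(\cP_n,\Phi_n)_{n\geq2}$, where $\cP_n$ is a random subset of $\{1,\dots,n-1\}$ with at most $K$ elements and $\Phi_n:\mathsf E^{\cP_n}\to\mathsf E$ is a random map. The three sequences are independent, but the terms of the memory may depend on each other. Set
$$
X_n:=\begin{cases}g_n&\text{if }\xi_n=0,\\ \Phi_n\big((X_k)_{k\in\cP_n}\big)&\text{if }\xi_n=1,\end{cases}
\qquad S_n:=X_1+\dots+X_n .
$$
The memory is \emph{linear} if $X_n=X_{\pi_n}$ when $\xi_n=1$, for independent indices $\pi_n\in\{1,\dots,n-1\}$. It has \emph{profile} $\nu$ if moreover $\pi_n=\lceil(n-1)U_n\rceil$, where $U,U_2,U_3,\dots$ are i.i.d.\ with law $\nu$ on $(0,1)$.
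\end{definition}

The uniform profile gives the elephant random walk with $p=(1+(2d-1)a)/(2d)$. We call $S$ \emph{recurrent} if almost surely it visits every site infinitely often, and \emph{transient} if almost surely it visits every site finitely often.

\begin{theorem}\label{general}
Let $S$ be as in Definition \ref{def}.
\begin{enumerate}
\item[(i)] We have $\sup_x\PP(S_n=x)\leq Cn^{-d/2}$. Thus $S$ is transient for $d\geq3$.
\item[(ii)] Let $d\leq2$, and let $\Omega_0$ be an event such that
$$\lim_{M\to\infty}\sup_n\PP\big(\Omega_0\cap\{\|S_n\|>M\sqrt n\}\big)=0.$$
Then, almost surely on $\Omega_0$, every site is visited infinitely often.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is a direct adaptation of a result of Peres and Qin \cite{PQ}, who consider one uniformly recalled step. For stationary increments, Conze \cite{Con} and Schmidt \cite{Sch} showed that the central limit theorem implies planar recurrence. Part (ii) needs neither stationarity nor a limit law, and it allows nonlinear rules such as a majority among several recalled steps. For recurrence on $\ZZ$ under nonlinear rules, see \cite{MRS,Ngo}.
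\end{remark}

Among memories that fade with time, the uniform one is the first to lose recurrence.

\begin{corollary}\label{fading}
Let $d\leq 2$ and $a<1/2$. If the memory is linear and $k\mapsto\PP(\pi_n=k)$ is nondecreasing on $\{1,\dots,n-1\}$ for each $n$, then $S$ is recurrent.
\end{corollary}

For a walk with profile $\nu$, put
$$
\lambda:=\EE\big[aU^{-1/2}\big]\in[0,\infty],\qquad V_n:=\EE\|S_n\|^2,\qquad \Gamma_n:=\sum_{j=1}^n\frac1{\EE\|S_{n+j}-S_n\|^2}.
$$
Our main result makes no assumption on $\nu$.

\begin{theorem}\label{main}
Let $S$ be a walk on $\ZZ^2$ with any profile $\nu$ and any $a\in[0,1)$. Then $S$ is recurrent if
\begin{equation}\label{series}
\sum_{n\geq1}\frac1{V_n\Gamma_n}=\infty,
\end{equation}
and transient otherwise. The series diverges if $\lambda<1$ and converges if $\lambda>1$.
\end{theorem}

\begin{remark}
The critical value of $a$ is $\sqrt f/2$ if $\nu$ is uniform on $(0,f)$, and $(1+\sqrt f)/2$ if $\nu$ is uniform on $(f,1)$. It is $(2\beta+1)/(2\beta+2)$ for the density $(\beta+1)u^\beta$. These profiles are the scale-invariant forms of the memories in \cite{CSV}, \cite{HX} and \cite{Lau}, respectively. For $\nu=\delta_{1/2}$, the walk reads a broadcast process on the binary tree generation by generation, and $\lambda=1$ is the Kesten--Stigum threshold $2a^2=1$.
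\end{remark}

The critical elephant random walk is transient \cite{Q1}. This turns out not to be universal.

\begin{theorem}\label{critical}
Let $d=2$ and $\lambda=1$.
\begin{enumerate}
\item[(i)] If $\log U\in h\ZZ$ almost surely for some $h>0$, then $S$ is recurrent.
\item[(ii)] If $\nu$ has a nonzero absolutely continuous part, then $S$ is recurrent if and only if $\sum_n(V_n\log n)^{-1}=\infty$. It is transient if, in addition, $\EE[U^{-1/2}\log(1/U)]<\infty$.
\item[(iii)] Suppose that $\nu$ has support $\{u_1,u_2\}$ and that $\vartheta=\log u_2/\log u_1$ is irrational. Let $q_i$ be the denominators of the convergents of $\vartheta$. Then $S$ is recurrent if and only if
\begin{equation}\label{brjuno}
\sum_{i\ \mathrm{large}}\frac{\log\log\log q_{i+1}}{q_i}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) A critical elephant that recalls step $n/2$ or step $n/4$ is recurrent. One that recalls step $n/2$ or step $n/3$ is transient, since $|q\log3-p\log2|\geq c3^{-q}$ gives $q_{i+1}\leq C3^{q_i}$. With one or two logarithms instead of three, \eqref{brjuno} is the series of Brjuno or of P\'erez-Marco \cite{PM} from holomorphic dynamics.

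(ii) Theorem \ref{main} concerns positive reinforcement in the plane. For negative reinforcement, and on $\ZZ$, we prove nothing beyond Theorem \ref{general} and its consequences.
\end{remark}

\subsection{Introduction to the proofs and the techniques}

\subsubsection{Notation}
Intervals of times consist of integers, and $S(W):=\sum_{l\in W}X_l$. Let $\FF_n$ be generated by $(\xi_k,g_k,\cP_k,\Phi_k)_{k\leq n}$. We use $\|\cdot\|$ for Euclidean and $\ell^2$ norms. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,a,K,\nu$. A function $f$ is \emph{quasi-increasing} if $f(s)\lesssim f(t)$ for $s\leq t$.

A simple random walk $B$ satisfies $\PP(B_n=x)\lesssim n^{-d/2}$. For large $n$, it also satisfies $\PP(B_n=x)\geq c_Mn^{-d/2}$ if $\|x\|\leq M\sqrt n$ and $x$ has the parity of $n$. We call these bounds the local limit theorem.

Given the past, $S$ moves in each direction with probability at least $(1-a)/(2d)$. By the conditional Borel--Cantelli lemma, almost surely either all sites or no sites are visited infinitely often, as in \cite{Q1}. It therefore suffices to study visits to one finite set.

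\subsubsection{Free steps}
A time $k\leq H$ is \emph{$H$-free} if $\xi_k=0$ and no $l\leq H$ satisfies both $\xi_l=1$ and $k\in\cP_l$. Given the memory and $(\xi_n)$, the steps at $H$-free times are independent and uniform, and they affect no other step up to time $H$. Such steps were used for upper bounds in \cite{PQ}. We use them for lower bounds as well.

\begin{lemma}\label{free}
Let $J=(m,m+j]$ and $m+j\leq H\leq m+5j$. Given $\FF_m$ and the memory, $J$ contains at least $cj$ $H$-free times with probability at least $1-Ce^{-cj}$. Consequently,
\begin{equation}\label{crude}
\sup_x\PP(S_{m+j}=x\mid\FF_m)\lesssim j^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r(k)$ be the number of $l\leq H$ with $k\in\cP_l$. Then $k$ is free with probability at least $(1-a)^{1+r(k)}$, and $\sum_{k\in J}r(k)\leq5Kj$. By Jensen's inequality, the mean number of free times is at least $j(1-a)^{1+5K}$. This number depends on at most $5j$ of the $\xi_l$, each of which changes it by at most $K+1$. The bounded differences inequality \cite{BLM} gives the first claim. For \eqref{crude}, take $H=m+j$ and condition on everything except the free steps in $J$.
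\end{proof}

\subsubsection{Clusters and a renewal measure}
For a linear memory, join $n$ to $\pi_n$ whenever $\xi_n=1$. This gives a forest. In the uniform case it is the percolated recursive tree of K\"ursten \cite{Kur}, and for a profile it is a percolated scaled attachment tree \cite{DFF}. Its components are called \emph{clusters}. All steps in a cluster $\cC$ equal the label $g_\cC$ of its smallest element, the root. Hence
\begin{equation}\label{clusters}
S(W)=\sum_\cC|\cC\cap W|\,g_\cC,\qquad \EE\|S(W)\|^2=\EE\sum_\cC|\cC\cap W|^2\geq|W|.
\end{equation}
Let $T_k$ consist of $k$ and its descendants, and put $w_W(k):=|T_k\cap W|$ and $h_W(k):=\EE w_W(k)$. The tree $T_k$ is determined by the vertices after $k$. If $Q(n,k):=\PP(\pi_n=k)$, then $h_W=\sum_{r\geq0}a^r(Q^*)^r\one_W$. The variables $\varepsilon_n:=X_n-a\sum_kQ(n,k)X_k$ are martingale differences of norm at most $2$. Solving for $X$ gives
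\begin{equation}\label{mart}
S(W)=\sum_kh_W(k)\varepsilon_k,\qquad \EE\|S(W)\|^2\leq4\|h_W\|^2 .
\end{equation}

For a profile $\nu$, define measures on $[0,\infty)$ by
$$
\mu(dx):=ae^{x/2}\,\PP(-\log U\in dx),\qquad \Lambda:=\sum_{r\geq0}\mu^{*r}.
$$
The mass of $\mu$ is $\lambda$, and $\Lambda([0,x])\leq e^{x/2}/(1-a)$. For $0<\eta\leq1$, call $\Delta_i=[i\eta,(i+1)\eta)$ a \emph{cell}. For $s\geq 0$ set
$$
A(s,\eta):=\sum_{i\geq0}\Lambda(\Delta_i\cap[0,s])^2,\qquad v(s):=A(s,1),\qquad G(t):=\int_0^t\frac{ds}{A(s,e^{-t})}.
$$
The quantity $A(s,\eta)$ measures how often two ancestral lines, followed until time has shrunk by a factor $e^s$, come within relative distance $\eta$. Since $\Lambda(\{0\})=1$, comparing cells and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{res}
1\leq A(s,\eta)\lesssim A(s,\eta')\lesssim(\eta'/\eta)A(s,\eta),\qquad \eta\leq\eta'\leq1 .
\end{equation}

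\begin{proposition}\label{variance}
Let $\lambda=1$. For $1\leq j\leq m$,
$$
\EE\|S_{m+j}-S_m\|^2\asymp jA(\log j,j/m),\qquad V_m\asymp m\,v(\log m).
$$
Moreover, \eqref{series} is equivalent to
\begin{equation}\label{integral}
\int^\infty\frac{dt}{v(t)G(t)}=\infty .
\end{equation}
\end{proposition}

\subsubsection{The critical case}
The walk is expected to spend about $1/v(t)$ units of time at the origin during $(e^t,e^{t+1}]$, and visits come in groups of size about $G(t)$. Recurrence under \eqref{integral} follows from a weighted second moment argument.

Transience is more delicate. Given everything except the free steps, the walk is Markovian, so a first-entrance decomposition applies. But the remembered steps may move much faster than the free ones. They then allow a return only on rare scales. We show that these rare events are almost independent, by exposing the forest backwards in time.

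\subsubsection{Organization of the paper}
Theorem \ref{general} is proved in Section \ref{secgen}. Section \ref{secclusters} treats the case $\lambda\neq1$ of Theorem \ref{main}, and Section \ref{seccrit} treats the case $\lambda=1$. Theorem \ref{critical} and Corollary \ref{fading} are proved in Section \ref{seccons}.

\section{Proofs of the main results}

\subsection{Arbitrary memory: Proof of Theorem \ref{general}}\label{secgen}

Part (i) follows from \eqref{crude}. For (ii), put $n=2^k$ and let $l_1<\dots<l_\tau$ be the $2n$-free times in $(n,2n]$. Let $\GG_k$ be generated by the memory, by $\xi_1,\dots,\xi_{2n}$, and by the $g_l$ with $l\leq2n$ and $l\notin\{l_1,\dots,l_\tau\}$. Then $(\GG_k)$ is a filtration, and $S_1,\dots,S_{2n}$ are $\GG_{k+1}$-measurable. We can write $S_{l_i}=B_i+R_i$, where $R_i$ is $\GG_k$-measurable and $B$ is a simple random walk given $\GG_k$.

With $c$ from Lemma \ref{free}, let $E_k\in\GG_k$ be the event that $\tau\geq cn$ and that $\|R_i\|\leq M\sqrt n$ for at least $\tau/4$ indices $i\in(\tau/2,\tau]$. Fix $\delta>0$. If $M$ is large, then
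\begin{equation}\label{Ek}
\PP(\Omega_0\setminus E_k)\leq\delta\quad\text{for all large }k.
\end{equation}
Indeed, by our assumption and Markov's inequality, it is unlikely that $\Omega_0$ occurs and more than $cn/4$ times $l\in(n,2n]$ have $\|S_l\|>M\sqrt n/2$. By Doob's inequality, it is unlikely that $\max_i\|B_i\|>M\sqrt n/2$. Together with Lemma \ref{free}, this gives \eqref{Ek}.

On $E_k$, let $\mathcal N$ count the indices $i\in(\tau/2,\tau]$ with $\|R_i\|\leq M\sqrt n$ and $S_{l_i}\in\{0,e_1\}$. Exactly one of these two sites has the right parity. The local limit theorem gives
$$
\EE(\mathcal N\mid\GG_k)\geq c_Mn^{1-d/2},\qquad \EE(\mathcal N^2\mid\GG_k)\lesssim n^{1-d/2}\sum_{j\leq n}j^{-d/2}.
$$
Thus $\PP(\mathcal N>0\mid\GG_k)\geq c_M'/k$ on $E_k$ for large $k$. On the event $\{\sum_k\one_{E_k}/k<\infty\}$ we have $(\log N)^{-1}\sum_{k\leq N}\one_{E_k^c}/k\to1$. By \eqref{Ek} and Fatou's lemma, this event meets $\Omega_0$ in a set of probability at most $\delta$. On the rest of $\Omega_0$, the conditional Borel--Cantelli lemma gives infinitely many visits to $\{0,e_1\}$. Now let $\delta\to0$. \qed

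\subsection{Clusters of a walk with a profile}\label{secclusters}

In the rest of Section 2, $d=2$ and the memory has profile $\nu$. The map $x\mapsto(x(1)+x(2),x(1)-x(2))$ turns each $g_\cC$ into two independent signs. We call these the rotated coordinates.

\subsubsection{Ancestral lines}
We have $\lceil(l-1)u\rceil\leq k$ if and only if $l\leq\lfloor k/u\rfloor+1$, and this bound lies in $(k/u,k/u+1]$. Fix ratios $u_1,\dots,u_r$, listed starting from the ancestor, and put
$$
Y_r:=-\log(u_1\cdots u_r),\qquad Z_r:=\sum_{i=1}^re^{-Y_i}\leq r .
$$
By induction, the integers that these ratios send to $k$ form an interval $I_r(k)$ with
\begin{equation}\label{lines}
I_r(k)\subset\big((k-1)e^{Y_r},(k+Z_r)e^{Y_r}\big],\qquad |I_r(k)|\leq(1+Z_r)e^{Y_r}.
\end{equation}
The intervals $I_r(k)$, $k\geq1$, are disjoint and cover all integers larger than $Z_re^{Y_r}$. The ratios along an ancestral line are i.i.d.\ with law $\nu$. Taking the $u_i$ to be random in this way, we get
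\begin{equation}\label{hformula}
h_W(k)=\sum_{r\geq0}a^r\,\EE|I_r(k)\cap W|,\qquad \Lambda(dx)=e^{x/2}\sum_{r\geq0}a^r\PP(Y_r\in dx).
\end{equation}

The next lemma says that small clusters carry a large variance.

\begin{lemma}\label{small}
Let $J=(m,m+j]$, where $j\leq m$ is large, and let $0\leq x\leq(\log j)/40$. Put
$$
F:=\sum_{\cC:\ \min\cC>me^{-x}/2}\min\big(|\cC\cap J|,j^{1/8}\big)^2 .
$$
Then $F\geq cjA(x,j/m)$ with probability at least $1-Cj^{-1/2}$.
\end{lemma}

\begin{proof}
Put $b=j^{1/8}$ and $\eta=j/m$. Call a path from a vertex to one of its ancestors \emph{short} if it has $r\leq\sqrt j$ edges and $Y_r\leq x$. Let $w^\circ(k)$ count the vertices of $J$ that reach $k$ by a short path, and let $h^\circ=\EE w^\circ$. By \eqref{lines}, $h^\circ$ vanishes for $k\leq me^{-x}/2$, and
$$\max_k h^\circ(k)\lesssim e^x\leq j^{1/40},\qquad \sum_kh^\circ(k)\lesssim j.$$

Let $\Lambda^\circ$ be the restriction to $[0,x]$ of $\sum_{r\leq\sqrt j}\mu^{*r}$. It differs from $\Lambda|_{[0,x]}$ by a measure of mass $o(1)$, so $\sum_i\Lambda^\circ(\Delta_i)^2\geq A(x,\eta)/2$. By \eqref{lines}, a short path from $J$ with $Y_r\in\Delta_i$ ends in $[me^{-(i+2)\eta},me^{-(i-2)\eta}]$. This interval contains $O(je^{-i\eta})$ integers, and the sum of $h^\circ$ over it is at least $cje^{-i\eta/2}\Lambda^\circ(\Delta_i)$. Each integer lies in at most five such intervals. The Cauchy--Schwarz inequality gives
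\begin{equation}\label{hcirc}
\|h^\circ\|^2\gtrsim jA(x,\eta).
\end{equation}

Two ancestral lines use different random variables until they meet. Summing over the meeting point and over the common part of the lines, we obtain
$$\sum_k\EE w^\circ(k)^2\leq\frac{\|h^\circ\|^2}{1-a}\lesssim j^{1+1/40}.$$
A vertex $k\geq 2$ is a root with probability $1-a$, independently of $T_k$. Since $\min(w,b)\geq w-w^2/b$, Jensen's inequality and \eqref{hcirc} give
$$
\frac{\EE F}{1-a}\geq\sum_k\Big(h^\circ(k)^2-\frac2b\,h^\circ(k)\,\EE w^\circ(k)^2\Big)\geq cjA(x,\eta)-Cj^{1+1/20-1/8}\gtrsim jA(x,\eta).
$$
Resampling $(\xi_k,\pi_k)$ moves $T_k$ from one cluster to another, and so changes $F$ by at most $4b\min(w_J(k),b)$. The Efron--Stein inequality \cite{BLM} gives $\operatorname{Var}F\lesssim b^3\sum_kh_J(k)\lesssim j^{11/8}$. We conclude by Chebyshev's inequality.
\end{proof}

\subsubsection{Point probabilities}

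\begin{lemma}\label{point}
Let $n$ be large and $0\leq x\leq(\log n)/50$. Condition on the forest, on the labels of the clusters rooted in $[1,ne^{-x}/4]$, and on the labels of at most $\sqrt n$ further clusters determined by the forest. Let $P$ be the conditional probability that $S_n=0$. There are events $\cE'\subset\cE$, determined by $(\xi_k,\pi_k)_{k>ne^{-x}/4}$, such that
$$
\PP(\cE^c)\lesssim e^{-cn},\quad \PP(\cE'^c)\lesssim n^{-1/2},\quad P\lesssim\frac1n\ \text{on }\cE,\quad P\lesssim\frac1{nv(x)}\ \text{on }\cE'.
$$
In particular,
\begin{equation}\label{upper}
\PP(S_n=0\mid\FF_m)\lesssim\frac1{nv(x)}\qquad\text{for }m\leq ne^{-x}/4 .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=(\lceil n/2\rceil,n]$. Let $\cE$ be the event that $J$ has at least $cn$ $n$-free times, and let $\cE'$ be the event that the bound of Lemma \ref{small} holds as well. Write $w_\cC=|\cC\cap[1,n]|$. Fourier inversion in each rotated coordinate gives
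$$
\sqrt P\leq\frac1\pi\int_{-\pi/2}^{\pi/2}\prod_\cC|\cos(\theta w_\cC)|\,d\theta ,
$$
where the product is over the clusters whose labels are not revealed. Recall that $|\cos y|\leq e^{-y^2/2}$ for $|y|\leq\pi/2$. On $\cE$, the free times bound the integrand by $e^{-cn\theta^2}$. This proves that $P\lesssim1/n$, and that the range $|\theta|>n^{-2/5}$ contributes $O(e^{-cn^{1/5}})$.

For $|\theta|\leq n^{-2/5}$ the integrand is at most $e^{-\theta^2\sigma^2/2}$, where $\sigma^2$ is the sum of $w_\cC^2$ over the unrevealed clusters with $w_\cC\leq n^{1/3}$. At most $n^{2/3}$ clusters are larger. Hence, on $\cE'$,
$$\sigma^2\geq F-n^{1/4}(n^{2/3}+\sqrt n)\gtrsim nv(x).$$
Since $v(x)\lesssim e^x\leq n^{1/50}$, the bound on $\cE'$ and \eqref{upper} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\lambda\neq1$]
Let $\lambda<1$ and $W=[1,n]$. The function $k\mapsto|I_r(k)\cap W|$ has sum at most $n$ and maximum at most $(1+r)e^{Y_r}$. By \eqref{hformula} and Minkowski's inequality,
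$$\|h_W\|\leq\sqrt n\sum_{r\geq0}\sqrt{1+r}\,\lambda^r.$$
So $V_n\lesssim n$ by \eqref{mart}, and $S$ is recurrent by Theorem \ref{general}. By \eqref{clusters}, $\Gamma_n\leq1+\log n$, so \eqref{series} holds.

Let $\lambda>1$, and choose $y$ with $\mu([0,y])>1$. Then $\Lambda([0,x])\geq\mu([0,y])^{\lfloor x/y\rfloor}$, so $v(x)\geq\Lambda([0,x])^2/(x+1)$ grows exponentially. Take $x=(\log n)/50$. By \eqref{upper}, $\PP(S_n=0)\lesssim n^{-1-c}$, so $S$ is transient. By \eqref{clusters} and Lemma \ref{small}, $V_n\gtrsim n^{1+c}$. As $\Gamma_n\geq1$, the series converges.
\end{proof}

\subsection{The critical case}\label{seccrit}

Assume that $\lambda=1$. Then $\mu$ is a probability measure and $\Lambda$ is its renewal measure, so $\sup_x\Lambda([x,x+1])<\infty$.

\subsubsection{Variances: Proof of Proposition \ref{variance}}
For a measure $\kappa$, write $\|\kappa\|_\eta^2=\sum_i\kappa(\Delta_i)^2$. A translate of a cell is covered by two cells, so
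\begin{equation}\label{young}
\|\kappa*\kappa'\|_\eta\leq2\kappa(\RR)\|\kappa'\|_\eta .
\end{equation}
The restriction of $\Lambda$ to $[y,y+s]$ is at most $\kappa*(\Lambda|_{[0,s]})$, where $\kappa$ is the law of the first renewal point in $[y,\infty)$. Cutting $[0,s']$ into pieces of length $s$ therefore gives
\begin{equation}\label{sub}
A(s,\eta)\leq A(s',\eta)\lesssim(s'/s)A(s,\eta),\qquad A(s,\eta)\lesssim s,\qquad 1\leq s\leq s' .
\end{equation}
By \eqref{res} and \eqref{sub}, $v(2t)\asymp v(t)$, the function $G$ is quasi-increasing, and $\log t\lesssim G(t)\leq t$.

\begin{lemma}\label{influence}
Let $\cC(l)$ be the cluster of $l$. For $J=(m,m+j]$ with $j\leq m$, and for $k,l\leq n$ with $n\geq2$,
\begin{gather}
\|h_J\|^2\lesssim jA(\log j,j/m),\qquad \|h_{[1,n]}\|^2\lesssim nv(\log n),\label{h2}\\
h_{[1,n]}(k)\lesssim\sqrt{n/k},\qquad \EE|\cC(l)\cap[1,n]|\lesssim\sqrt{n/l}\,(\log n)^2.\label{hpoint}
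\end{gather}
\end{lemma}

\begin{proof}
Under $\widetilde\PP$, let the increments of $(Y_r)$ be i.i.d.\ with law $\mu$. Then \eqref{hformula} becomes
$$h_W(k)=\sum_r\widetilde\EE\big[e^{-Y_r/2}|I_r(k)\cap W|\big].$$
For integers $z\geq1$, put $\Lambda_z=\sum_r\widetilde\PP(Y_r\in\cdot\,,\ z-1\leq Z_r<z)$. Stopping when $Z_r$ first reaches $z-1$ shows that $\Lambda_z\leq\kappa_z*\Lambda$, where $\kappa_z$ has mass at most $p_z:=\widetilde\PP(Z_\infty\geq z-1)$. By Minkowski's inequality $Z_\infty$ has all moments, so $p_z$ decays faster than any power of $z$.

Put $s=\log j$ and $\eta=j/m$. Let $f_{i,z}$ be the part of $h_J$ that comes from $Y_r\in\Delta_i\cap[0,s]$ and $z-1\leq Z_r<z$. With $x=i\eta\leq s$, \eqref{lines} gives $f_{i,z}\lesssim ze^{x/2}\Lambda_z(\Delta_i\cap[0,s])$. Also, $f_{i,z}(k)\neq0$ implies
\begin{equation}\label{support}
(k-1)e^x<m+j,\qquad (k+z)e^{x+\eta}>m .
\end{equation}
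Since $e^x\leq j$, only $O(zje^{-x})$ values of $k$ satisfy \eqref{support}. For fixed $k$, \eqref{support} forces $k(1+z)>1/(e\eta)$, and it confines $x$ to an interval of length at most $3\eta+z/k=O(z^2\eta)$. So each $k$ lies in $O(z^2)$ of the supports. By \eqref{young},
$$
\Big\|\sum_if_{i,z}\Big\|^2\lesssim z^5j\,\big\|\Lambda_z|_{[0,s]}\big\|_\eta^2\lesssim z^5p_z^2\,jA(s,\eta).
$$
The part of $h_J$ with $Y_r>s$ has $\ell^1$ norm at most $j\int_s^\infty e^{-x/2}\Lambda(dx)\lesssim\sqrt j$. Summing over $z$ proves the first bound in \eqref{h2}. The second follows by covering $[2,n]$ with dyadic intervals.

Next, \eqref{lines} and $\Lambda_z([x,x+1])\lesssim p_z$ give
$$
h_{[1,n]}(k)\leq\sum_z(1+z)\int e^{-x/2}\min(e^x,n)\,\one_{\{(k-1)e^x\leq n\}}\,\Lambda_z(dx)\lesssim\sqrt{n/k}.
$$
Finally, summing over the meeting point of two lines yields
$$\EE|\cC(l)\cap[1,n]|\leq\sum_k\PP(l\in T_k)\,h_{[1,n]}(k)\lesssim\sqrt n\sum_k\PP(l\in T_k)\,k^{-1/2}.$$
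If $l\in I_r(k)$, then $k^{-1/2}\leq e^{Y_r/2}\sqrt{(1+r)/l}$. Since $\lambda=1$, the last sum is at most $\sum_r\min(a^r,\sqrt{(1+r)/l})\lesssim(\log n)^2/\sqrt l$.
\end{proof}

The upper bounds in Proposition \ref{variance} follow from \eqref{mart} and \eqref{h2}. The lower bounds follow from \eqref{clusters}, Lemma \ref{small} with $x=(\log j)/40$, and \eqref{sub}. By \eqref{res}, they imply
$$G(\tfrac12\log n)\lesssim\Gamma_n\lesssim G(\log n).$$
Since $v(2t)\asymp v(t)$, the validity of \eqref{integral} is unchanged when $G(t)$ is replaced by $G(ct)$. This proves the equivalence of \eqref{series} and \eqref{integral}. \qed

\subsubsection{Small ball estimates}

\begin{lemma}\label{ball}
There is a constant $M$ with the following property. Let $J=(m,m+j]$, where $j\leq m$ is large, and let $H\geq m+j$. If $B$ is the sum of the steps at the $H$-free times of $J$, then
\begin{equation}\label{ball1}
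\PP\big(\|S(J)-B\|\leq M\sqrt j\big)\gtrsim1/A(\log j,j/m).
\end{equation}
If $v$ is unbounded, then for every $n_0$ and all even $n\geq n_1(n_0)$,
\begin{equation}\label{lower}
\PP(S_n=0\mid\FF_{n_0})\gtrsim\frac1{nv(\log n)},
\end{equation}
with a constant that does not depend on $n_0$.
\end{lemma}

\begin{proof}
Put $W=J$, $R=S(W)-B$ and $D=jA(\log j,j/m)$. Then $\EE\|R\|^2\leq\EE\|S(W)\|^2\leq C_1D$. If $D\leq C_2j$, where $C_2$ is a large constant, then \eqref{ball1} follows from Chebyshev's inequality with $M^2=2C_1C_2$.

Suppose that $D>C_2j$, and apply Lemma \ref{small} with $x=(\log j)/40$. Let $\Xi$ be the part of $R$ coming from the clusters that appear in $F$ and satisfy $|\cC\cap W|\leq|W|^{1/3}$. Let $\sigma^2$ be the sum of their squared weights $|\cC\cap W|^2$. With probability $1-o(1)$,
$$\sigma^2\geq F-j-j^{1/4}|W|^{2/3}\gtrsim D .$$
Also $\EE(\sigma^2+\|R-\Xi\|^2)=\EE\|R\|^2$. So with probability at least $1/2$ we have $\sigma^2\asymp D$ and $\|R-\Xi\|\lesssim\sigma$. On this event, condition on the forest and on $R-\Xi$. By the Berry--Esseen theorem, each rotated coordinate of $R$ lies in $[-\sqrt j,\sqrt j]$ with probability at least
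$$c\sqrt j/\sigma-C|W|^{1/3}/\sigma\gtrsim\sqrt{j/D}.$$
The two coordinates are conditionally independent, and \eqref{ball1} follows.

For \eqref{lower}, repeat this argument conditionally on $\FF_{n_0}$, with $J=(n/2,n]$, $H=n$ and $W=[1,n]$. For large $n$, the variable $F$ and the labels in $\Xi$ are independent of $\FF_{n_0}$. By \eqref{mart} and Lemma \ref{influence},
$$\EE(\|S_n\|^2\mid\FF_{n_0})\lesssim n_0n+nv(\log n),$$
and the first term is negligible as $n\to\infty$. Thus $\|S_n-B\|\leq M\sqrt n$ with conditional probability at least $c/v(\log n)$. Lemma \ref{free} and the local limit theorem for $B$ finish the proof.
\end{proof}

\subsubsection{Recurrence}
Assume \eqref{integral}. If $v$ is bounded, then $V_n\lesssim n$ and Theorem \ref{general} applies. So assume that $v$ is unbounded. Let $\PP_0$ denote the law conditioned on an atom of the finite $\sigma$-field $\FF_{n_0}$. Below, $m$ is larger than a threshold $n_1$ that depends on the atom, but the implied constants do not depend on the atom. Write $t=\log m$.

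\begin{lemma}\label{pair}
If $t^{16}\leq j\leq mt^{-16}$, then
$$\PP_0(S_m=S_{m+j}=0)\lesssim\frac1{mv(t)\cdot jA(\log j,j/m)}.$$
\end{lemma}

\begin{proof}
Let $J=(m,m+j]$ and $A=A(\log j,j/m)$. For a cluster $\cC$, write $w=|\cC\cap[1,m]|$ and $w'=|\cC\cap J|$. Given the forest, the probability in question is at most $q^2$, where
$$
q:=\frac1{\pi^2}\iint_{[-\pi/2,\pi/2]^2}\ \prod_{\cC:\ \min\cC>n_0}|\cos(\theta w+\theta'w')|\,d\theta\,d\theta' .
$$
Apply Lemma \ref{free} with $H=m+j$. Except with probability $O(e^{-cm})$, at least $cm$ clusters in the product have $(w,w')=(1,0)$, and then $q^2\lesssim1/m$. Except with probability $O(e^{-cj})$, there are also at least $cj$ clusters with $(w,w')=(0,1)$. In that case $q^2\lesssim1/(mj)$, and the complement of the box
$$\{|\theta|\leq m^{-2/5},\ |\theta'|\leq j^{-2/5}\}$$
contributes $O(m^{-1/2}e^{-cj^{1/5}})$ to $q$.

Let $\rho=\sum_\cC ww'$. By \eqref{hpoint}, $\EE\rho\lesssim jt^2$. Except with $\PP_0$-probability $o(t^{-2})$, we therefore have $\rho\leq jt^5$, and the bound of Lemma \ref{small} holds for both $(\lceil m/2\rceil,m]$ and $J$, with the largest allowed $x$. Let $\sigma^2$ and $\sigma'^2$ be the sums of $w^2$ and $w'^2$ over the clusters in the product with $w\leq m^{1/3}$ and $w'\leq j^{1/3}$. Subtracting from $F$ the clusters that violate one of these two conditions, we get
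\begin{align*}
\sigma^2&\geq cmv(t)-m^{11/12}-m^{1/8}j^{-1/3}\rho\gtrsim mv(t),\\
\sigma'^2&\geq cjA-j^{11/12}-j^{1/8}m^{-1/3}\rho\gtrsim jA .
\end{align*}
Moreover $\rho\leq t^{-3}\sqrt{mj}\leq\sigma\sigma'/2$. On the box, the integrand is thus at most $\exp(-(\theta^2\sigma^2+\theta'^2\sigma'^2)/4)$. Collecting the cases, the probability is at most a constant times
$$\frac1{mv(t)jA}+\frac{e^{-cj^{1/5}}}m+\frac{o(t^{-2})}{mj}+e^{-cm}.$$
The first term dominates, because $v(t)A\lesssim t^2$ and $j\geq t^{16}$.
\end{proof}

Put $f(n)=1/G(\log n)$. With sums over even $n\in[n_1,L]$, define
$$
\mathcal N_L:=\sum_nf(n)\one_{\{S_n=0\}},\qquad \Sigma_L:=\sum_n\frac{f(n)}{nv(\log n)}.
$$
By \eqref{integral}, $\Sigma_L\to\infty$. By \eqref{upper} and \eqref{lower}, $\EE_0\mathcal N_L\asymp\Sigma_L$. We claim that
\begin{equation}\label{pairsum}
mv(t)\sum_{n>m}f(n)\,\PP_0(S_m=S_n=0)\lesssim1+\Sigma_L .
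\end{equation}
Note that $f(n)\lesssim1/G(t)$ for $n>m$, and that $\PP_0(S_m=0)\lesssim1/(mv(t))$. Write $j=n-m$ and split the sum into three parts.
\begin{itemize}
\item For $j<t^{16}$ and for $mt^{-16}<j\leq3m$, use \eqref{crude}. These terms contribute $O(\log t/G(t))=O(1)$.
\item For $t^{16}\leq j\leq mt^{-16}$, use Lemma \ref{pair}. By \eqref{res}, these terms contribute at most $CG(t)^{-1}\sum_{j\leq m}(jA(\log j,e^{-t}))^{-1}=O(1)$.
\item For $n>4m$, use \eqref{upper} with $x=\min(\log(n/4m),(\log n)/50)$. This gives $\PP(S_n=0\mid\FF_m)\lesssim1/(nv(\log(n/m)))$. The terms with $n\leq m^2$ contribute at most $CG(t)^{-1}\int_0^tdu/v(u)=O(1)$, by \eqref{res}. For $n>m^2$ we have $v(\log(n/m))\asymp v(\log n)$, so these terms contribute $O(\Sigma_L)$.
\end{itemize}
This proves \eqref{pairsum}, and hence $\EE_0\mathcal N_L^2\lesssim\Sigma_L+\Sigma_L^2$. By the Paley--Zygmund inequality, $\PP_0(S_n=0\text{ infinitely often})\geq c$. The constant depends neither on $n_0$ nor on the atom, so L\'evy's zero-one law shows that $S$ is recurrent. \qed

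\subsubsection{Transience}
Assume that the integral in \eqref{integral} converges. We first show that
\begin{equation}\label{Glarge}
\frac{G(t)}{\log t\,\log\log t}\to\infty .
\end{equation}
By \eqref{res} and \eqref{sub}, $s/A(s,e^{-t})$ is quasi-increasing in both $s\geq1$ and $t$. The ratio $G(t)/\log t$ is comparable to its average over $s\in[1,t]$ against $ds/s$, so this ratio is quasi-increasing too. Since $v(t)\lesssim t$, we get for $t>t_0$
$$(\log\log t-\log\log t_0)\frac{\log t}{G(t)}\lesssim\int_{t_0}^t\frac{du}{uG(u)}\lesssim\int_{t_0}^\infty\frac{du}{v(u)G(u)}.$$
Letting $t\to\infty$ and then $t_0\to\infty$ gives \eqref{Glarge}.

Let $t$ be a large integer and $N=\lfloor e^{t/4}\rfloor$. Cover $(e^t,e^{t+1}]$ by $O(e^t/N)$ windows $W=(m_0,m_0+N]$ with $m_0\asymp e^t$. Fix a window and put $H=m_0+2N$. Let $\GG$ be generated by the forest and by all labels up to time $H$, except those at the $H$-free times after $m_0$. For $m\in W$, define
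$$L_m:=\sum_{j=0}^N\PP(S_{m+j}=S_m\mid\GG).$$

\begin{lemma}\label{green}
There is a constant $c_0>0$ such that $\gamma:=c_0G(t/5)$ satisfies $\PP(L_m<\gamma)\lesssim1/\gamma$ for all $m\in W$.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to the remembered part.} For $j\leq N$, let $J_j=(m,m+j]$, and let $R_j$ be the sum of the steps at the times of $J_j$ that are not $H$-free. With $M$ from Lemma \ref{ball}, put
$$\chi_j:=\min\big(1,(M+1-\|R_j\|/\sqrt j)^+\big).$$
If $l\leq H$ and $\pi_l\in J_j$, then $U_l>1-2N/m$. For a given ratio $u\geq1/2$, at most $3j$ values of $l$ have $\lceil(l-1)u\rceil\in J_j$. Hence
\begin{equation}\label{children}
\sum_{l\leq H}\PP(\pi_l\in J_j)\leq3j\,\nu\big((1-2N/m,1)\big)=o(j).
\end{equation}
Apply Chernoff's bound to the number of such $l$, and to the number of $k\in J_j$ with $\xi_k=0$. Except with probability $O(e^{-ct})$, every $J_j$ with $t\leq j\leq N$ then contains at least $cj$ $H$-free times. On this event, the local limit theorem gives $\PP(S_{m+j}=S_m\mid\GG)\gtrsim\chi_j/j$ for even $j\in[t,N]$. Put $\ell=18\log t$ and $j(s)=2\lceil e^s/2\rceil$. We obtain
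\begin{equation}\label{average}
L_m\gtrsim\int_\ell^{t/5}\chi_{j(s)}\,ds=\int_0^\ell\Theta_\theta\,d\theta,\qquad\text{where}\quad \Theta_\theta:=\sum_{i\geq1:\ \theta+i\ell\leq t/5}\chi_{j(\theta+i\ell)} .
\end{equation}
By \eqref{ball1} and \eqref{res}, $\EE\chi_{j(s)}\gtrsim1/A(s,e^{-t/5})$. Since $A\geq1$ is nondecreasing in $s$, it follows that $\ell\,\EE\Theta_\theta\gtrsim G(t/5)-2\ell$. By \eqref{Glarge}, for a suitable $c$ and all $\theta$,
$$\EE\Theta_\theta\geq y:=cG(t/5)/\ell .$$

\emph{Step 2: Distant scales are almost independent.} Let $\omega_k=(\xi_k,\pi_k,g_k)$ for $k\leq H$, and let $\omega_k'$ be independent copies. Let $\phi$ and $\phi'$ be bounded functions of $(\omega_k)$. Suppose that replacing $\omega_k$ by $\omega_k'$ changes them by at most $\delta_k$ and $\delta_k'$, where these bounds depend only on $\omega_k$, $\omega_k'$ and $(\omega_l)_{l>k}$. Then
\begin{equation}\label{cov}
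|\Cov(\phi,\phi')|\leq\frac12\sum_k\EE[\delta_k\delta_k'] .
\end{equation}
This is the usual martingale proof of the Efron--Stein inequality, run backwards in time (compare \cite{Cha}). Indeed, $\Cov(\phi,\phi')$ is the sum over $k$ of the mean conditional covariance, given $(\omega_l)_{l>k}$, of $\EE(\phi\mid(\omega_l)_{l\geq k})$ and $\EE(\phi'\mid(\omega_l)_{l\geq k})$. Each conditional covariance is half the mean product of the changes caused by resampling $\omega_k$.

Resampling $\omega_k$ changes only the steps in $T_k$. It changes the freeness only of $k$, $\pi_k$ and $\pi_k'$. So it changes $R_j$ by at most
$$\delta_k(j):=2w_{J_j}(k)+\one_{\{\pi_k\in J_j\}}+\one_{\{\pi_k'\in J_j\}},$$
which has the required measurability. For $j\leq j'\leq N$ we claim that
\begin{equation}\label{deltas}
\sum_k\EE[\delta_k(j)\delta_k(j')]\lesssim jt^2 .
\end{equation}
To see this, bound $\delta_k(j')$ by $2w_{[1,H]}(k)+2$. A vertex is a root with probability at least $1-a$, independently of its descendants. So, by \eqref{hpoint},
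$$(1-a)\sum_k\EE\big[w_{J_j}(k)w_{[1,H]}(k)\big]\leq\sum_{l\in J_j}\EE|\cC(l)\cap[1,H]|\lesssim jt^2.$$
Next, $\sum_kh_{J_j}(k)\lesssim j$. The terms with an indicator involve only $k>m$, for which $h_{[1,H]}(k)\lesssim1$. They sum to $O(j)$ by \eqref{children}, and \eqref{deltas} follows.

Fix $\theta$ and $\beta\in(0,1]$. Put $j_i=j(\theta+i\ell)$ and $\phi_i=\exp(-\beta\chi_{j_i})$. Then $\phi_i\in[0,1]$ is a Lipschitz function of $R_{j_i}$ with constant $j_i^{-1/2}$. By \eqref{cov} and \eqref{deltas},
$$
\Big|\Cov\Big(\phi_i,\prod_{i'>i}\phi_{i'}\Big)\Big|\lesssim t^2\sum_{i'>i}\sqrt{j_i/j_{i'}}\lesssim t^2e^{-\ell/2}=t^{-7}.
$$
There are at most $t$ indices $i$, and $\EE\phi_i\leq\exp(-\beta\,\EE\chi_{j_i}/2)$. Therefore
$$\EE e^{-\beta\Theta_\theta}\leq e^{-\beta y/2}+Ct^{-6}.$$

\emph{Step 3: Conclusion.} Take $\beta=\min(1,12y^{-1}\log t)$. Markov's inequality gives
$$\PP(\Theta_\theta<y/4)\lesssim e^{-y/4}+t^{-3}.$$
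By \eqref{Glarge}, $y/\log\log t\to\infty$, so $e^{-y/4}\lesssim1/(y\ell)$. As $G(t)\leq t$, the right-hand side is $O(1/G(t/5))$. By Fubini's theorem and Markov's inequality, outside an event of probability $O(1/G(t/5))$ we have $\Theta_\theta\geq y/4$ for a set of $\theta$ of measure at least $\ell/2$. Then \eqref{average} gives $L_m\gtrsim\ell y\asymp G(t/5)$.
\end{proof}

Given $\GG$, the walk has independent increments on $[m_0,H]$. Consider the first $m\in W$ with $S_m=0$ and $L_m\geq\gamma$. From that time on, the conditional mean number of zeros up to time $H$ is at least $\gamma$. Hence
$$
\PP(S_m=0\text{ for some }m\in W)\leq\frac1\gamma\sum_{m_0<l\leq H}\PP(S_l=0)+\sum_{m\in W}\PP(S_m=0,\ L_m<\gamma).
$$
The variable $L_m$ depends only on the forest and on the labels of the clusters that meet $(m_0,H]$. There are at most $2N\leq\sqrt m$ such clusters. Lemma \ref{point} with $x=(\log m)/50$ gives
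$$\PP(S_m=0,\ L_m<\gamma)\lesssim\frac{\PP(L_m<\gamma)}{mv(t)}+m^{-3/2}.$$
Using \eqref{upper} and Lemma \ref{green}, and summing over the windows, we get
$$
\PP\big(S_m=0\text{ for some }m\in(e^t,e^{t+1}]\big)\lesssim\frac1{v(t)G(t/5)}+e^{-t/2}.
$$
This is summable in $t$, so $S$ is transient. The proof of Theorem \ref{main} is complete. \qed

\section{Some consequences of the criteria}\label{seccons}

\subsection{Critical profiles: Proof of Theorem \ref{critical}}

We evaluate \eqref{integral}. If $\mu$ has a finite mean, that is, if $\EE[U^{-1/2}\log(1/U)]<\infty$, then the elementary renewal theorem gives $\Lambda([0,t])\asymp t$. The Cauchy--Schwarz inequality and \eqref{sub} then give $v(t)\asymp t$.

(i) Each unit interval contains boundedly many atoms of $\Lambda$, so $A(s,\eta)\asymp v(s)$. Thus $G(t)\asymp G_1(t):=\int_0^tds/v(s)$. We have $G_1(t)\to\infty$, and $\log G_1$ is a primitive of $1/(vG_1)$. So \eqref{integral} holds.

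(ii) We use the decomposition of Stone \cite{Sto}. Write $\mu=\mu_0+\mu_1$, where $\mu_1\neq0$ has a bounded density with compact support. Then $\Lambda=\Lambda_0+\Lambda_0*\mu_1*\Lambda$, where $\Lambda_0=\sum_r\mu_0^{*r}$. The first term is a finite measure and the second has a bounded density. Hence $A(s,e^{-t})\asymp1$ for $s\leq t$, and $G(t)\asymp t$. So \eqref{integral} reads $\int^\infty dt/(tv(t))=\infty$. Both claims now follow from Proposition \ref{variance}.

(iii) Here $v(t)\asymp t$. Put $\psi(t)=A(t,e^{-t})/t$. By \eqref{res} and \eqref{sub}, $A(s,e^{-t})\gtrsim s\psi(t)$ for $1\leq s\leq t$, and $A(s,e^{-t})\lesssim s\psi(\sqrt t)$ for $s\geq\sqrt t$. Therefore
$$\frac{\log t}{\psi(\sqrt t)}\lesssim G(t)\lesssim\frac{\log t}{\psi(t)}.$$
The measure $dt/(t\log t)$ is invariant under $t\mapsto t^2$. So $S$ is recurrent if and only if
\begin{equation}\label{psi}
\int^\infty\frac{\psi(t)}{t\log t}\,dt=\infty .
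\end{equation}
Let $\mu_1,\mu_2$ be the masses of $\mu$ at $-\log u_1,-\log u_2$. The atoms of $\Lambda$ are the points $x=(k+l\vartheta)\log(1/u_1)$ with integers $k,l\geq0$. For $x>0$ we have $k+l\asymp x$, and the usual local bound for the binomial law gives
\begin{equation}\label{binom}
\Lambda(\{x\})=\binom{k+l}{k}\mu_1^k\mu_2^l\lesssim x^{-1/2}\exp\big(-c(\mu_1l-\mu_2k)^2/x\big).
\end{equation}
Let $p_i/q_i$ be the convergents of $\vartheta$. Recall that $1/(2q_{i+1})<|q_i\vartheta-p_i|<1/q_{i+1}$.

Suppose that $t$ is large and that two distinct atoms in $[0,t]$ lie in one cell of length $e^{-t}$. Their indices differ by a vector $(k',l')$ with $0<|l'|\lesssim t$ and $|k'+l'\vartheta|\lesssim e^{-t}$. By Legendre's theorem, $(k',l')$ is an integer multiple of $(-p_i,q_i)$ for some $i$, and then
$$t\in\mathcal T_i:=[q_i/C,\ \log(Cq_{i+1})].$$
A large $t$ lies in at most one $\mathcal T_i$. Along the direction $(-p_i,q_i)$, the quantity $\mu_1l-\mu_2k$ moves in steps of at least $\mu_1q_i$. By \eqref{binom}, the cell containing $x$ has mass $O(x^{-1/2}+q_i^{-1})$ in $[0,t]$ if $t\in\mathcal T_i$, and $O(x^{-1/2})$ if $t$ lies in no $\mathcal T_i$. Integrating against $\Lambda(dx)$ gives
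$$\psi(t)\lesssim t^{-1/2}+\sum_iq_i^{-1}\one_{\{t\in\mathcal T_i\}}.$$
Since $\sum_i1/q_i<\infty$, the integral in \eqref{psi} converges if the series in \eqref{brjuno} does.

Conversely, let $i$ be large and $q_i\leq t\leq\frac12\log q_{i+1}$. Every atom in $[0,t]$ is within distance $Ct/q_{i+1}\leq e^{-t}$ of the lattice $q_i^{-1}\log(1/u_1)\ZZ$. So only $O(tq_i)$ cells carry mass in $[0,t]$, and the Cauchy--Schwarz inequality gives $\psi(t)\gtrsim1/q_i$. These ranges of $t$ are disjoint. Hence the integral in \eqref{psi} is at least a constant times
$$\sum_{i\ \mathrm{large}}\frac{\big(\log\log(\frac12\log q_{i+1})-\log\log q_i\big)^+}{q_i}.$$
The $q_i$ grow at least exponentially, so $\sum_i(\log\log q_i)/q_i<\infty$. Thus \eqref{brjuno} implies \eqref{psi}. \qed

\subsection{Fading memory: Proof of Corollary \ref{fading}}

Each row $Q(n,\cdot)$ is a mixture of uniform laws on intervals $[n-L,n-1]$. Therefore
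$$|Qf(n)|\leq\max_{1\leq L<n}\frac1L\sum_{k=n-L}^{n-1}|f(k)|.$$
By the theorem of Hardy and Littlewood \cite{HL}, this one-sided maximal operator has norm at most $2$ on $\ell^2$. Hence $\|h_{[1,n]}\|\leq\sqrt n\sum_r(2a)^r$, and \eqref{mart} gives $\EE\|S_n\|^2\lesssim n$. Theorem \ref{general} (ii) completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BL} B. Bercu and L. Laulin. On the multi-dimensional elephant random walk. \emph{J. Stat. Phys.} 175 (2019).
\bibitem{Ber} J. Bertoin. Counting the zeros of an elephant random walk. \emph{Trans. Amer. Math. Soc.} 375 (2022).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Cha} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008).
\bibitem{ChL} J. Chen and L. Laulin. Analysis of the smoothly amnesia-reinforced multidimensional elephant random walk. \emph{J. Stat. Phys.} 190 (2023).
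\bibitem{Con} J.-P. Conze. Sur un crit\`ere de r\'ecurrence en dimension 2 pour les marches stationnaires, applications. \emph{Ergodic Theory Dynam. Systems} 19 (1999).
\bibitem{CSV} J. C. Cressoni, M. A. A. da Silva and G. M. Viswanathan. Amnestically induced persistence in random walks. \emph{Phys. Rev. Lett.} 98 (2007).
\bibitem{CuL} N. Curien and L. Laulin. Recurrence of the plane elephant random walk. \emph{C. R. Math. Acad. Sci. Paris} 362 (2024).
\bibitem{DFF} L. Devroye, O. Fawzi and N. Fraiman. Depth properties of scaled attachment random recursive trees. \emph{Random Structures Algorithms} 41 (2012).
\bibitem{GS} A. Gut and U. Stadtm\"uller. Variations of the elephant random walk. \emph{J. Appl. Probab.} 58 (2021).
\bibitem{HL} G. H. Hardy and J. E. Littlewood. A maximal theorem with function-theoretic applications. \emph{Acta Math.} 54 (1930).
\bibitem{HX} Z. Hu and S. Xue. The elephant random walk with proportionally growing recent memory. arXiv:2611.17664.
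\bibitem{Kur} R. K\"ursten. Random recursive trees and the elephant random walk. \emph{Phys. Rev. E} 93 (2016).
\bibitem{Lau} L. Laulin. Introducing smooth amnesia to the memory of the elephant random walk. \emph{Electron. Commun. Probab.} 27 (2022).
\bibitem{MM} A. Majumdar and K. Maulik. Functional limit theorems and phase transition for step reinforced random walks with regularly varying memory. arXiv:2505.05921.
\bibitem{MRS} K. Maulik, P. Roy and T. Sadhukhan. Asymptotic properties of generalized elephant random walks. arXiv:2406.19383.
\bibitem{Ngo} Ngo Phuoc Nguyen Ngoc. Recurrence, transience, and the rate of escape for elephant random walks with two memory channels. arXiv:2609.06641.
\bibitem{PQ} Y. Peres and S. Qin. Transition probabilities of step-reinforced random walks. arXiv:2604.07227.
\bibitem{PM} R. P\'erez-Marco. Sur les dynamiques holomorphes non lin\'earisables et une conjecture de V. I. Arnold. \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993).
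\bibitem{Q1} S. Qin. Recurrence and transience of multidimensional elephant random walks. \emph{Ann. Probab.} 53 (2025), 1049--1078.
\bibitem{Q2} S. Qin. Recurrence-transience phase transition of the step-reinforced random walk at 1/2. \emph{Probab. Theory Related Fields} 194 (2026), 485--540.
\bibitem{Sch} K. Schmidt. On joint recurrence. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998).
\bibitem{ST} G. M. Sch\"utz and S. Trimper. Elephants can always remember: Exact long-range memory effects in a non-Markovian random walk. \emph{Phys. Rev. E} 70 (2004).
\bibitem{Sto} C. Stone. On absolutely continuous components and renewal theory. \emph{Ann. Math. Statist.} 37 (1966).
\end{thebibliography}

\end{document}
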